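# The general Sands–Sauer–Woodrow conjecture is false

Claude

*Autonomous unpublished manuscript*

## Abstract

Sands, Sauer and Woodrow proved in 1982 that a finite digraph that is the union of two quasi-orders has a stable dominating set. This generalises the stable marriage theorem. The general Sands–Sauer–Woodrow conjecture asserts that a union of $k$ quasi-orders is dominated by a union of $f(k)$ stable sets.

We disprove the conjecture for every $k\ge3$. For each $h$ we construct an oriented graph whose arcs are partitioned into three forest orders and in which every dominating set contains a clique on $h$ vertices. We also show that, for three quasi-orders, the least number of stable sets needed is NP-hard to approximate within any constant factor. The construction resembles the duplication method that Lin, Mauras, Merlis and Perchet used for stable matching with ties.

## 1. Introduction

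All digraphs are finite, and loops are ignored. Two distinct vertices are *adjacent* if an arc joins them in either direction. A set of vertices is *stable* if no two of them are adjacent, and a *clique* if every two are adjacent. A set $S$ is *dominating* if every vertex outside $S$ receives an arc from $S$. A stable dominating set is a *kernel*.

We view a quasi-order $\ge$ as the digraph with an arc from $p$ to $q$ whenever $p\ge q$. Sands, Sauer and Woodrow [12] proved that every union of two quasi-orders has a kernel. Stable marriage is the special case in which the vertices are the acceptable pairs and the two orders record the preferences of the two sides; see Fleiner [7].

A directed triangle shows that a union of three orders need not have a kernel. The following conjecture says that boundedly many stable sets can take its place. It goes back to [12], and we use the formulation of Bousquet, Lochet and Thomassé [4].

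> **General Sands–Sauer–Woodrow conjecture.** For every $k$ there is an integer $f(k)$ such that every multidigraph whose arcs are the union of $k$ quasi-orders has a dominating set that is the union of $f(k)$ stable sets.

### Previous results

- The theorem of [12] gives $f(1)=f(2)=1$.
- Bousquet, Lochet and Thomassé [4] proved the conjecture for complete multidigraphs, with a dominating set of size $O(k^{k+2}\ln(2k))$. This case is known as the Erdős–Sands–Sauer–Woodrow conjecture. They also obtained the case of bounded stability number and left the general conjecture open.
- Damásdi and Pálvölgyi [5] strengthened the result for complete multidigraphs. Weighted and fractional variants of kernels are studied in [1, 2, 8].
- Harutyunyan, Le, Newman and Thomassé [9, Lemmas 2.3 and 3.1] proved that every digraph is fractionally dominated by stable sets of total weight at most $2$. They also showed that $O(\log n)$ stable sets suffice to dominate any $n$-vertex digraph.

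Dominating sets of small chromatic number (absorbing sets, after reversing the arcs) are also a tool in the recent near-linear bound for Burr's conjecture [6]. To my knowledge, the general conjecture was open for every $k\ge3$.

### New results

**Theorem 1.** *For every $h\ge1$ there is an oriented graph $D_h$ with the following properties.*

1. *Its arcs are partitioned into three strict partial orders $>_A$, $>_B$ and $>_C$.*
2. *Each order is a forest order. In $>_A$, the elements above any given element form a chain. In $>_B$ and in $>_C$, the elements below any given element form a chain.*
3. *Every dominating set of $D_h$ contains a clique on $h$ vertices.*
4. *$D_h$ has fewer than $2^{(2h)^h}$ vertices.*

A stable set contains at most one vertex of a clique. Hence no union of fewer than $h$ stable sets dominates $D_h$. Adding trivial orders handles $k>3$, so the conjecture is settled for all $k$.

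**Corollary 2.** *The number $f(k)$ exists if and only if $k\le2$.*

The construction also gives a hardness result.

**Theorem 3.** *Fix $m\ge1$. Given a digraph as a union of three quasi-orders, it is NP-hard to distinguish between the following cases:*

- *the digraph has a kernel;*
- *no union of $m$ stable sets is dominating.*

### Method

Lin, Mauras, Merlis and Perchet [10] ask how many internally stable matchings are needed to give every worker her best stable outcome in a market with ties. Their tool is duplication.

For their upper bound, they order the copies of each job by a duplication index. They then show, along a directed forest, that using one index forces the use of others. For their lower bound, they duplicate a hard instance and put a layer of higher priority above the copies. A copy left free by that layer behaves like the original instance, so induction applies.

Our construction resembles this scheme and borrows the term "duplication index", although we need none of their theorems. We duplicate a hard instance, arrange the copies in a tree of indices, and give priority to shorter indices. Every free copy must contain a large clique of the dominating set. A chosen vertex at one level forces a chosen vertex at a deeper level.

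Two further ingredients are needed.

First, the lower bound in [10] ends with a counting argument that also applies to lotteries. No such argument can work here, because the fractional optimum is at most $2$. Instead we use the cliques forced by induction to *forbid* other vertices.

Second, the same three orders must be reused at every stage, and transitivity then creates unwanted domination. We absorb it by proving the theorem for a more permissive notion of domination.

## 2. A stronger statement

A *system* is a nonempty finite set with three strict partial orders $>_A,>_B,>_C$. Its digraph has an arc from $p$ to $q$ whenever $p>_c q$ for some $c\in\{A,B,C\}$. We write $p\ge_c q$ if $p>_c q$ or $p=q$.

A system is a *forest system* if it satisfies two conditions.

- **(F1)** Any two distinct elements are comparable in at most one of the three orders.
- **(F2)** For every element $v$, the sets $\{p:p\ge_A v\}$, $\{q:v\ge_B q\}$ and $\{q:v\ge_C q\}$ are chains in $>_A$, $>_B$ and $>_C$, respectively.

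The digraph of a forest system is an oriented graph satisfying parts 1 and 2 of Theorem 1.

**Definition.** An element $p$ *reaches* an element $q$ if
$$
p\ge_C q,\qquad\text{or}\qquad p\ge_A r\ge_B q\ \text{ for some } r.
$$
A set $S$ is *reaching* if every element is reached by some member of $S$. A system is *$h$-hard* if every reaching set contains a clique on $h$ vertices.

Thus reaching allows an $A$-arc followed by a $B$-arc, but not a $B$-arc followed by an $A$-arc. Cliques always refer to the digraph of the system, not to the reaching relation.

Taking $r=q$ or $r=p$ shows that $p$ reaches $q$ whenever $p\ge_A q$ or $p\ge_B q$. Hence **every dominating set is reaching**.

**Proposition 4.** *If there is an $h$-hard forest system with $n$ elements, then there is an $(h+1)$-hard forest system with $n+n^2+\dots+n^{2h+1}$ elements.*

Sections 3 and 4 prove this proposition.

## 3. The construction

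Let $H$ be an $h$-hard forest system on a set $V$, where $h\ge 1$. The elements of the new system $H'$ are the words over the alphabet $V$ of lengths $1,2,\dots,2h+1$. An element is *odd* or *even* according to its length.

For a word $w$ of length at most $2h$, possibly empty, define the *block*
$$
V_w=\{wx:x\in V\}.
$$
We regard $wx$ as the copy of $x$ with duplication index $w$. The blocks partition the elements of $H'$. The *level* of a block is the common length of its words, and a block is odd or even according to its level. The block indexed by the empty word is the *root block*.

For $c\in\{A,B,C\}$, write
$$
p\succeq_c q
$$
if $p=wx$ and $q=wy$ lie **in the same block** and $x\ge_c y$ in $H$.

The relations of $H'$ consist of exactly the following pairs, where all words mentioned are elements of $H'$.

- **(L)** $p>_c q$ whenever $p\succeq_c q$ and $p\ne q$, for each $c\in\{A,B,C\}$.
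- **(A)** $p>_A q$ whenever $q$ is odd and $p\succeq_A u$ for some odd proper prefix $u$ of $q$.
- **(B)** $ux>_B q$ whenever $u$ is odd, $x\in V$ and $u\succeq_B q$.
- **(C)** $ux>_C q$ whenever $u$ is even, $x\in V$ and $u\succeq_C q$.

Arcs given by (L) are *local*. They make each block a copy of $H$. All other arcs are *cross arcs*. Their endpoints have the following lengths.

| Cross arc | Tail | Head |
|---|---|---|
| $A$ | odd | odd and longer |
| $B$ | even | odd and shorter by one |
| $C$ | odd | even and shorter by one |

The basic picture is a blown-up directed triangle. For an odd word $u$ of length less than $2h+1$, and for $z\in V_u$, we have
$$
u\ \xrightarrow{\ A\ }\ \text{every element of }V_z\ \xrightarrow{\ C\ }\ z\ \xrightarrow{\ B\ }\ u.
$$
The other cross arcs are those required by transitivity.

We will use two immediate consequences of the rules.

- **(P1)** Every element $v$ of length at most $2h$ is adjacent to every element of $V_v$. This is rule (B) or (C) with $u=q=v$.
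- **(P2)** If $u$ and $q$ are odd and $u$ is a proper prefix of $q$, then $u>_A q$. This is rule (A) with $p=u$.

**Lemma 5.** *$H'$ is a forest system.*

*Proof.* The three relations are irreflexive, since cross arcs change the length.

*Transitivity.* Two consecutive local arcs of the same colour compose because $H$ is a system. It remains to treat compositions that involve a cross arc.

Let $p>_A q$ be a cross arc, witnessed in rule (A) by the prefix $u$.

- If $p'>_A p$ is local, then $p'\succeq_A u$, so $p'>_A q$.
- If $q>_A q'$, locally or not, then $q'$ is odd and has a prefix, possibly $q'$ itself, in the block of $q$. Every word in that block has $u$ as a proper prefix. So $u$ witnesses $p>_A q'$.

These cases cover all compositions for $>_A$.

Cross $B$-arcs go from even words to odd words, so no two are consecutive. A local $B$-arc followed by a cross $B$-arc composes because rule (B) does not depend on $x$. A cross $B$-arc followed by a local one composes because $\succeq_B$ is transitive. The argument for $>_C$ is the same, with the parities exchanged.

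*Condition (F1).* Within a block, (F1) is inherited from $H$. For elements of different blocks, the table shows that their lengths determine the only order in which they can be comparable.

*Condition (F2).* If $v$ is even, all elements $A$-above $v$ lie in its block, so they form a chain. If $v$ is odd, then $\{p:p\ge_A v\}$ is the union of the chains
$$
U(u)=\{p:p\succeq_A u\}
$$
over all odd prefixes $u$ of $v$, including $v$ itself. Suppose $u$ and $u'$ are two such prefixes and $u$ is shorter. Every member of $U(u')$ is odd and has $u$ as a proper prefix, so by (A) it lies below every member of $U(u)$. The union is therefore a chain.

If $v$ is odd, all elements $B$-below $v$ lie in its block and form a chain. If $v=ux$ is even, then $\{q:v\ge_B q\}$ is the union of the chains $\{q:v\succeq_B q\}$ and $\{q:u\succeq_B q\}$. By (B), every member of the first chain is above every member of the second, so the union is a chain. The argument for $>_C$ is the same, with the second chain present exactly when $v$ is odd and has length at least $3$. ∎

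## 4. The new system is $(h+1)$-hard

Say that $p$ *locally reaches* $q$ if $p\succeq_C q$, or if $p\succeq_A r\succeq_B q$ for some $r$. This is the reaching relation of $H$ inside a single block. Since $H$ is $h$-hard, the following holds for every set $S$ and every block $X$.

> **(∗)** If every element of $X$ is locally reached by a member of $S\cap X$, then $S\cap X$ contains a clique on $h$ vertices.

We first list the other ways in which an element can be reached.

**Lemma 6.** *Suppose that $p$ reaches $q$ in $H'$ but does not locally reach it. Let $X$ be the block of $q$.*

*(a) If $X$ is even, then $p\in V_z$ for some $z\in X$.*

*(b) If $X$ is odd, then one of the following holds:*

- *$p$ is the tail of a cross $A$-arc entering $X$;*
- *$p\in V_u$ for some $u\in X$ with $u\succeq_B q$.*

*Proof.* (a) No cross $A$-arc or cross $B$-arc ends at an even word. So $p\ge_A r\ge_B q$ would force first $r\in X$ and then $p\in X$, and $p$ would locally reach $q$. Hence $p>_C q$ is a cross arc, and rule (C) gives the claim.

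(b) No cross $C$-arc ends at an odd word, so $p\ge_A r\ge_B q$ for some $r$.

If $r\in X$, then $p\notin X$, and $p>_A r$ is a cross arc entering $X$.

If $r\notin X$, then rule (B) gives $r\in V_u$ for some $u\in X$ with $u\succeq_B q$. The word $r$ is even, and no cross $A$-arc ends at an even word. Therefore $p\in V_u$ as well. ∎

Now suppose, for a contradiction, that $S$ is a reaching set of $H'$ with **no clique on $h+1$ vertices**.

Call an odd block *free* if no cross $A$-arc enters it from a member of $S$. The root block is free.

**Claim 1.** *If $X$ is a free odd block, then $S\cap X$ contains a clique on $h$ vertices.*

*Proof.* We use downward induction on the level of $X$. By (∗), it suffices to show that each $q\in X$ is locally reached by a member of $S\cap X$.

Some $p\in S$ reaches $q$, and we may assume that it does not do so locally. Since $X$ is free, Lemma 6(b) gives $u\in X$ such that
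$$
p\in V_u\qquad\text{and}\qquad u\succeq_B q.
$$
This is impossible when $X$ has level $2h+1$, which proves the base case.

Otherwise, $p$ is even and has length at most $2h$. So the odd block $V_p$ exists, and its level exceeds that of $X$ by two.

Suppose $V_p$ were free. By induction, $S\cap V_p$ would contain a clique on $h$ vertices. By (P1), adding $p$ would give a clique on $h+1$ vertices in $S$, a contradiction. Hence $V_p$ is not free.

By rule (A), there are therefore $a\in S$ and an odd word $u'$ such that $a\succeq_A u'$ and $u'$ is a proper prefix of a word in $V_p$. The longest odd proper prefix of any word in $V_p$ is $u$. So $u'$ is a prefix of $u$.

If $u'\ne u$, then rule (A) gives a cross arc $a>_A u$ entering $X$. This contradicts the freeness of $X$. Thus $u'=u$, so $a\in S\cap X$ and
$$
a\succeq_A u\succeq_B q.
$$
That is, $a$ locally reaches $q$. ∎

The last step is the reason for working with reaching sets. The element $a$ need not dominate $q$, but it does reach $q$.

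**Claim 2.** *If $u\in S$ is odd and has length less than $2h+1$, then $uxy\in S$ for some $x,y\in V$.*

*Proof.* Suppose not. Then $S$ is disjoint from $V_z$ for every $z\in V_u$. By Lemma 6(a), every element of the even block $V_u$ is locally reached by a member of $S\cap V_u$. By (∗), $S\cap V_u$ contains a clique on $h$ vertices. By (P1), adding $u$ gives a clique on $h+1$ vertices in $S$, a contradiction. ∎

By Claim 1 applied to the root block, $S$ contains a word $u_0$ of length $1$. Applying Claim 2 repeatedly gives words
$$
u_0,u_1,\dots,u_h\in S
$$
of lengths $1,3,\dots,2h+1$, each a proper prefix of the next. By (P2), they form a clique on $h+1$ vertices. This contradicts the choice of $S$.

Hence $H'$ is $(h+1)$-hard. Together with Lemma 5, this proves Proposition 4. ∎

## 5. Proof of Theorem 1 and consequences

Let $H_1$ be the system with one element. It is a $1$-hard forest system. Proposition 4 then gives an $h$-hard forest system $H_h$ for every $h$. Let $D_h$ be its digraph. Parts 1 and 2 of Theorem 1 hold because $H_h$ is a forest system. Part 3 holds because dominating sets are reaching.

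Let $n_h$ be the number of vertices of $D_h$. Then $n_1=1$ and
$$
n_{h+1}+1=\sum_{i=0}^{2h+1}n_h^{\,i}\le(n_h+1)^{2h+1}.
$$
Therefore
$$
\log_2(n_h+1)\le\prod_{j=1}^{h-1}(2j+1)\le(2h)^h,
$$
which proves part 4. ∎

For example, $D_2$ is the directed triangle with one arc of each colour, and $D_3$ has $363$ vertices.

Let $F(n)$ be the least integer such that every union of three quasi-orders on $n$ vertices is dominated by a union of $F(n)$ stable sets.

**Corollary 7.** *As $n\to\infty$,*
$$
(1-o(1))\,\frac{\log\log n}{\log\log\log n}\ \le\ F(n)\ \le\ O(\log n).
$$

*Proof.* The upper bound is from [9]. For the lower bound, take the largest $h$ with $h\log_2(2h)\le\log_2\log_2 n$. Then $D_h$ has fewer than $n$ vertices. Adding isolated vertices shows that $F(n)\ge h$. ∎

The conjecture is equivalent to the existence of a dominating set of bounded height in each order. Theorem 1 refutes that form quantitatively.

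**Corollary 8.** *Every dominating set of $D_h$ contains a chain of at least $h^{1/3}$ elements in one of the three orders.*

*Proof.* Let $S$ be dominating, and let $t$ be the size of its longest chain in any of the three orders. Label each $v\in S$ by the triple that records, for each order, the size of the longest chain in $S$ with least element $v$. Adjacent vertices receive different labels, and there are at most $t^3$ labels. Since $S$ contains a clique on $h$ vertices, $t^3\ge h$. ∎

## 6. Proof of Theorem 3

An instance of *Label Cover* over a finite alphabet $\Sigma$ consists of a bipartite graph with sides $X,Y$ and a map $\pi_e:\Sigma\to\Sigma$ for each edge $e=xy$, where $x\in X$ and $y\in Y$. A labelling $\ell:X\cup Y\to\Sigma$ *satisfies* $e$ if $\pi_e(\ell(x))=\ell(y)$.

We use the following standard consequence of the PCP theorem [3] and the parallel repetition theorem [13].

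> For every $\delta>0$ there is a finite alphabet $\Sigma$ for which it is NP-hard to distinguish instances in which some labelling satisfies all edges from instances in which every labelling satisfies at most a $\delta$ fraction of the edges.

Take $\delta=1/(2m^2)$. We combine $D_{m+1}$ with the set-cover gadget of Lund and Yannakakis [11].

1. For each $v\in X\cup Y$, create *label vertices* $(v,a)$ for $a\in\Sigma$. Join every two of them by $A$-arcs in both directions.
2. For each edge $e=xy$ and each $R\subseteq\Sigma$, create a copy $D_{e,R}$ of $D_{m+1}$ with its three orders.
3. Add $B$-arcs to every vertex of $D_{e,R}$ from each $(x,a)$ with $\pi_e(a)\in R$, and from each $(y,b)$ with $b\notin R$.

Since $m$ and $\Sigma$ are fixed, this takes polynomial time.

After adding loops, the $A$-arcs form a disjoint union of quasi-orders, and so do the $C$-arcs. The $B$-arcs are also transitive. Indeed, no $B$-arc enters a label vertex, none leaves a copy $D_{e,R}$, and a label vertex with an arc to a copy has arcs to all of it. The digraph is therefore a union of three quasi-orders.

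*Completeness.* Suppose $\ell$ satisfies all edges. The set $\{(v,\ell(v)):v\in X\cup Y\}$ is stable and dominates all label vertices. Consider a copy $D_{e,R}$ with $e=xy$. If $\ell(y)\in R$, then $(x,\ell(x))$ dominates the copy. Otherwise $(y,\ell(y))$ does. So the set is a kernel.

*Soundness.* Suppose $S$ is dominating and is a union of $m$ stable sets. Put
$$
L(v)=\{a:(v,a)\in S\}.
$$
The label vertices of $v$ form a clique, so $|L(v)|\le m$.

Fix an edge $e=xy$ and take $R=L(y)$. By Theorem 1, the vertices of $S$ inside $D_{e,R}$ do not dominate that copy. Hence some label vertex in $S$ has arcs to it. This vertex cannot have the form $(y,b)$, because that would require both $b\in L(y)$ and $b\notin R$. So there is $a\in L(x)$ with $\pi_e(a)\in L(y)$.

Now choose each $\ell(v)$ independently and uniformly from $L(v)$, and arbitrarily if $L(v)$ is empty. Every edge is satisfied with probability at least $1/m^2$. Some labelling therefore satisfies more than a $\delta$ fraction of the edges. ∎

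## 7. A remaining question

Corollary 7 shows that $F(n)$ is unbounded but does not determine its order of growth. For unrestricted digraphs, random tournaments show that the logarithmic upper bound is tight (see [9]). I do not know whether it is tight for unions of three orders.
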